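\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
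\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title[Affine pavings in types $E_6$ and $E_7$]
{Affine pavings for quiver varieties and orbifold Hilbert schemes of types $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine pavings of the Nakajima quiver varieties of all Dynkin types except $E_8$, and of the Hilbert schemes of points of $[\bC^2/G]$ for all finite non-icosahedral groups $G\subset\GL_2(\bC)$. For icosahedral groups we obtain a paving by products of affine spaces and tori.
\end{abstract}
\maketitle

\section{Introduction}

The quiver varieties of Dynkin type, defined in \cite{Nak94,Nak98}, have torsion free homology which is concentrated in even degrees and spanned by algebraic cycles \cite[\S7]{Nak01}. All of this would follow from a paving by affine spaces, but the proof rests on a decomposition of the diagonal and produces no cells. As for Springer fibres \cite{DLP}, the existence of a paving is a separate problem. The same problem arises for the Hilbert schemes of points of Kleinian orbifolds, which are quiver varieties of extended Dynkin type.

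In type $A$, cells are provided by a torus action with isolated fixed points, as in the case of the Hilbert scheme of the plane \cite{ES}. In types $D$ and $E$ there is no such action. Gyenge, N\'emethi and Szendr\H oi \cite{GNS} decomposed the orbifold Hilbert schemes of type $D$ into affine spaces indexed by Young walls, and left type $E$ open. For Dynkin quivers of type $D$, the Betti numbers are given by the tableau formulas of \cite{Nak03a}. Young walls of type $E$ were introduced, as models of crystals, in \cite{Laurie}. To our knowledge, no paving has been constructed in type $E$ for general dimension vectors.

Here we solve the problem in types $E_6$ and $E_7$, by a method which covers types $A$ and $D$ at the same time. Theorem \ref{thm:main} provides affine pavings for all quiver varieties of these Dynkin types, for their Lagrangian subvarieties, and for their graded and cyclic versions. It also provides affine pavings of $\Hilb^n(\bC^2)^G$ for every finite group $G\subset\GL_2(\bC)$ whose image in $\PGL_2(\bC)$ is not icosahedral. The cells of these Hilbert schemes are indexed by explicit sequences of ideals, which reduce to partitions for the trivial group.

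Two cases are not settled. In type $E_8$ we prove a weaker statement for the Hilbert schemes, allowing pieces of the form $\bA^a\times\bG_m^b$, and we do not treat the Dynkin quiver. For extended Dynkin quivers we require the framing to be supported on the extending vertices.

A torus action reduces everything to Grassmannians of graded submodules in free equivariant $\bC[x,y]$-modules. We study them using short exact sequences with a one-dimensional extension space. This idea is taken from the work of Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} on quiver Grassmannians. Our category has homological dimension two, but the relevant submodules have projective dimension one. Local duality then turns the obstruction to lifting a pair of submodules into a single inclusion. For Hilbert schemes we apply this to the equation of a shortest orbit in $\bP^1$. The coordinate ring of such an orbit is multiplicity free in each degree, unless the group is icosahedral.

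Section \ref{sec:recoll} fixes the notation and contains the reduction to Grassmannians. The lifting criterion is proved in Section \ref{sec:ext}. It is applied to invariant ideals in Section \ref{sec:ideals} and to Dynkin quivers in Section \ref{sec:dynkin}. The main theorem is stated and proved in Section \ref{sec:main}, where we also give examples.

\section{Recollections on pavings and quiver varieties}\label{sec:recoll}

All varieties are complex and reduced, and may be reducible.

\subsection{Pavings}
A \emph{paving} of a variety $X$ is a chain of closed subvarieties $\emptyset=X_0\subset\dots\subset X_n=X$. Its \emph{pieces} are the differences $X_k\setminus X_{k-1}$. We call the paving \emph{affine} if the non-empty pieces are affine spaces, and \emph{toral} if they are of the form $\bA^a\times\bG_m^b$. Products of such pavings are of the same kind. If the pieces of some paving of $X$ admit affine (toral) pavings, then so does $X$.

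By an \emph{affine bundle} we mean a Zariski locally trivial fibration whose fibre is an affine space. Over an affine variety, it is isomorphic to a vector bundle \cite{BCW}. Vector bundles on $\bA^a\times\bG_m^b$ are trivial by the theorems of Quillen, Suslin and Swan \cite[Ch.~V]{Lam}. Hence the preimage of an affine (toral) paving under an affine bundle is again affine (toral).

\begin{lemma}\label{lm:BB}
Let a torus $\bT$ act on a smooth quasi-projective variety $X$, and let $p:X\to X_0$ be an equivariant projective morphism to an affine variety. Assume that some one-parameter subgroup contracts $X_0$ to a point $0$. If $X^\bT$ has an affine (toral) paving, then so do $X$ and $p^{-1}(0)$.
\end{lemma}
\begin{proof}
Embed $X$ equivariantly into a projective space $\bP(U)$. The contracting one-parameter subgroups are the lattice points of an open cone, so we can choose one, say $\lambda$, which separates the weights of $U$. Then $X^\lambda=X^\bT$. As $p$ is proper, $\lambda(t)x$ has a limit for $t\to0$ for every $x\in X$, and it has a limit for $t\to\infty$ exactly if $p(x)=0$. By the theorem of Bia\l ynicki-Birula \cite{BB}, the attracting and the repelling set of a component of $X^\lambda$ are affine bundles over this component. Ordered by the weights of $\lambda$ on $U$, the attracting sets pave $X$ and the repelling sets pave $p^{-1}(0)$.
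\end{proof}

\subsection{Graded modules}
Let $\Gamma\subset\SL_2(\bC)$ be a finite group, acting on $R=\bC[x,y]$, and let $\fm=(x,y)$. Let $\rho_0,\dots,\rho_r$ be the irreducible representations of $\Gamma$, with $\rho_0$ trivial. They are the vertices of the McKay graph, defined by tensoring with $R_1$, which is an extended Dynkin diagram. Removing the vertex $0$ leaves a Dynkin diagram.

From now on, a \emph{module} is a $\bZ$-graded $\Gamma$-equivariant $R$-module. Morphisms preserve the degree and the action of $\Gamma$, and $\Hom$ and $\Ext$ refer to this category. We write $M(n)_d=M_{n+d}$. The indecomposable projective modules are the shifts of
\[
P_i=R\otimes\rho_i.
\]
The \emph{multiplicity spaces} of $M$ are the spaces $\Hom_\Gamma(\rho_i,M_d)$. We call $M$ \emph{thin} if they all have dimension at most one.

For a module $N$ of finite length, let $[N]$ be its graded character. For a finitely generated module $M$ and a graded character $\nu$, put
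\[
\Gr_\nu(M)=\{K\subset M\text{ a submodule}\mid [M/K]=\nu\}.
\]
This is a closed subvariety of a finite product of Grassmannians. If $M$ is thin, it has at most one point.

Since $\Lambda^2R_1$ is trivial, the Koszul resolution shows that the Euler form of a finitely generated module $M$ and a module $N$ of finite length is
\begin{multline}\label{eq:euler}
\chi(M,N)=\sum_d\bigl(\dim\Hom_\Gamma(M_d,N_d)-\dim\Hom_\Gamma(R_1\otimes M_d,N_{d+1})\\
+\dim\Hom_\Gamma(M_d,N_{d+2})\bigr).
\end{multline}
In particular, it depends only on the graded characters.

\subsection{Quiver varieties}
Let $V,W$ be finite-dimensional representations of $\Gamma$. Consider triples of $\Gamma$-equivariant maps
\[
b:R_1\otimes V\to V,\qquad \alpha:W\to V,\qquad \beta:V\to W
\]
such that $[b_x,b_y]+\alpha\beta=0$. A triple is stable if the image of $\alpha$ generates $V$ under $b_x$ and $b_y$. The group $\GL_\Gamma(V)$ acts freely on stable triples. The quotient $\fM(V,W)$ is the quiver variety of the McKay graph for the standard stability \cite{Nak94,Nak98}, with dimension vectors given by the multiplicities of the $\rho_i$ in $V$ and $W$. The quiver varieties of Dynkin type are those with $V^\Gamma=W^\Gamma=0$.

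The variety $\fM(V,W)$ is smooth, and projective over the affine quotient $\fM_0(V,W)$ of the variety of all triples. The fibre over the origin is denoted by $\fL(V,W)$.

Fix a decomposition $W=\rho_{i_1}\oplus\dots\oplus\rho_{i_l}$. The torus $\bT=\bC^*\times(\bC^*)^l$ acts on $\fM(V,W)$. Its first factor rescales $(b,\alpha,\beta)$, and contracts $\fM_0(V,W)$ to the origin. Its second factor rescales the summands of $W$. We need the following standard description of the fixed points.

\begin{lemma}\label{lm:fixed}
The variety $\fM(V,W)^\bT$ is the disjoint union of the products $\prod_{s=1}^l\Gr_{\nu_s}(P_{i_s})$, taken over all $(\nu_s)$ such that $\sum_s\nu_s$, with the grading forgotten, is the character of $V$.
\end{lemma}
\begin{proof}
At a fixed point, the action of $\bT$ is compensated by a unique homomorphism $\bT\to\GL_\Gamma(V)$, so $V$ is graded by the characters of $\bT$. For the grading by the first factor, $b$ has degree one, the image of $\alpha$ lies in $V_1$, and $\beta$ vanishes on $V_d$ for $d\ne-1$. Stability gives $V=V_{\ge1}$. Hence $\beta=0$ and $[b_x,b_y]=0$. After shifting the degree by one, $V$ is a quotient module of $R\otimes W$. The grading by the second factor splits it into quotients of the modules $P_{i_s}$. Conversely, every such sum of quotients defines a fixed point. Both constructions apply to the tautological bundles, and give mutually inverse morphisms.
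\end{proof}

\section{Grassmannians of extensions}\label{sec:ext}

Let $C$ be a finitely generated module without non-zero submodules of finite length. It defines a sheaf $\widetilde C$ on $\bP^1$, and embeds into
\[
\widehat C=\bigoplus_{d\in\bZ}H^0(\bP^1,\widetilde C(d)).
\]

\begin{lemma}\label{lm:duality}
Every submodule $K\subset C$ of finite colength has projective dimension at most one. For finitely generated modules $M$, there is a natural isomorphism
\[
\Ext^1(K,M)^*\cong\Hom\bigl(M,(\widehat C/K)(-2)\bigr).
\]
\end{lemma}
\begin{proof}
We have $H^0_\fm(K)=0$ and $\widetilde K=\widetilde C$, hence $H^1_\fm(K)=\widehat C/K$. By the Auslander--Buchsbaum formula, the minimal projective resolution of $K$ has the form $0\to F_1\to F_0\to K\to0$. It gives an exact sequence
\[
0\to\widehat C/K\to H^2_\fm(F_1)\to H^2_\fm(F_0).
\]
As $\Gamma\subset\SL_2(\bC)$, the module $H^2_\fm(R)(-2)$ is the graded dual of $R$. Therefore $\Hom(F,M)^*\cong\Hom(M,H^2_\fm(F)(-2))$, naturally in $M$ and in the finitely generated projective module $F$. It remains to dualize the exact sequence
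\[
\Hom(F_0,M)\to\Hom(F_1,M)\to\Ext^1(K,M)\to0.\qedhere
\]
\end{proof}

Now consider an exact sequence of finitely generated modules
\begin{equation}\label{eq:ses}
0\to A\to B\xrightarrow{\pi}C\to0.
\end{equation}
For graded characters $\nu',\nu''$, let $\Gr_{\nu',\nu''}(B)$ be the set of all $K\in\Gr_{\nu'+\nu''}(B)$ with $[A/(K\cap A)]=\nu'$. The ranks of $A\to B/K$ on the multiplicity spaces are lower semicontinuous in $K$. Hence the sets $\Gr_{\nu',\nu''}(B)$ with $\nu'+\nu''=\nu$, ordered by the dimension of $\nu'$, are the pieces of a paving of $\Gr_\nu(B)$. Each of them carries a morphism
\[
\Phi:\Gr_{\nu',\nu''}(B)\to\Gr_{\nu'}(A)\times\Gr_{\nu''}(C),\qquad K\mapsto(K\cap A,\pi(K)).
\]
The next result is our substitute for the reduction theorem for generating extensions in \cite{CEFR}.

\begin{proposition}\label{pr:lift}
Assume that \eqref{eq:ses} does not split, that $A$ is projective, that $C$ has no non-zero submodules of finite length, and that $\Hom(A,\widehat C(-2))$ is spanned by a single morphism $\psi$. Then the image of $\Phi$ is the open subset
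\[
Y=\{(K',K'')\mid \psi(K')\not\subset K''(-2)\},
\]
and $\Phi$ is an affine bundle of rank $\chi(K'',A/K')$ over $Y$.
\end{proposition}
\begin{proof}
Fix a pair $(K',K'')$. The points of the fibre of $\Phi$ correspond to the splittings of
\begin{equation}\label{eq:obstruction}
0\to A/K'\to\pi^{-1}(K'')/K'\to K''\to0.
\end{equation}
Let $\xi\in\Ext^1(K'',A)$ be the restriction of the class of \eqref{eq:ses}. Since $A$ is projective and $C/K''$ has finite length, $\Ext^1(C/K'',A)=0$. Thus the restriction map is injective and $\xi\ne0$.

By Lemma \ref{lm:duality}, the dual of $\Ext^1(K'',A)$ is $\Hom(A,(\widehat C/K'')(-2))$. As $A$ is projective, this space is spanned by the morphism $\bar\psi$ induced by $\psi$. It follows that $\Ext^1(K'',A)=\bC\xi$ and that $\bar\psi\ne0$.

The map $\Ext^1(K'',A)\to\Ext^1(K'',A/K')$ is surjective, because $\Ext^2(K'',K')=0$. So the class of \eqref{eq:obstruction} spans $\Ext^1(K'',A/K')$, and the fibre is non-empty if and only if this space is zero. By Lemma \ref{lm:duality} again, its dual consists of the multiples of $\bar\psi$ which vanish on $K'$. Therefore the image of $\Phi$ is $Y$. Moreover, on $Y$ we have
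\begin{equation}\label{eq:rank}
\dim\Hom(K'',A/K')=\chi(K'',A/K'),
\end{equation}
which is constant by \eqref{eq:euler}.

To see local triviality, choose a section $s:C\to B$ of $\pi$ as a map of graded representations of $\Gamma$. The graded $\Gamma$-stable subspaces of $B$ lying over $(K',K'')$ are the graphs of the graded $\Gamma$-linear maps $\varphi:K''\to A/K'$. These maps form a vector bundle on $Y$. The graph of $\varphi$ is a submodule if and only if
\[
\varphi(\ell c)-\ell\varphi(c)=\ell s(c)-s(\ell c)\ \text{ in }A/K',\qquad \ell\in R_1,\ c\in K''.
\]
The left hand side is a morphism of vector bundles on $Y$, applied to $\varphi$. It has constant rank by \eqref{eq:rank}. The right hand side is a section which lies in the image at every point. Since $Y$ is reduced, the solutions form a torsor under the kernel bundle.
\end{proof}

\section{Invariant homogeneous ideals}\label{sec:ideals}

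\subsection{The ring of a shortest orbit}
Choose a point $z\in\bP^1$ whose stabilizer $\Gamma_z$ has maximal order. Let $Z$ be its orbit, and let $f\in R$ be a form with simple zeros exactly at $Z$. Then $\bC f$ is a one-dimensional graded representation of $\Gamma$. In this section we put
\[
C=R/fR,\qquad\text{so that}\qquad\widehat C=\bigoplus_{d\in\bZ}H^0(Z,\cO(d)).
\]
The group $\Gamma_z$ is cyclic, and $\widehat C_d$ is induced from $\varepsilon^d$, for a faithful character $\varepsilon$ of $\Gamma_z$.

\begin{lemma}\label{lm:thin}
If $\Gamma$ is not binary icosahedral, then $\widehat C$ is thin. If $\Gamma$ is binary icosahedral, then all multiplicity spaces of $\widehat C$ have dimension at most one, except for those of the six-dimensional irreducible representation in the degrees $d\equiv5\pmod{10}$, which have dimension two.
\end{lemma}
\begin{proof}
By Frobenius reciprocity, we have to find the repeated eigenvalues of a generator $g$ of $\Gamma_z$ on the irreducible representations. If $\zeta^{\pm1}$ are its eigenvalues on $R_1$, then those on $R_k$ are $\zeta^k,\zeta^{k-2},\dots,\zeta^{-k}$.

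For cyclic groups there is nothing to check. The two-dimensional irreducible representations of a binary dihedral group are induced from $\Gamma_z$, and restrict to sums of two different characters.

For the binary tetrahedral group, $g$ has order $6$. Every irreducible representation is a twist of $R_0$, $R_1$ or $R_2$ by a character, so the eigenvalues are distinct.

For the binary octahedral group, $g$ has order $8$. The eigenvalues are distinct on the twists of $R_0,\dots,R_3$. The only other irreducible representation is the two-dimensional representation of the quotient $S_3$. There $g$ acts as a transposition, with eigenvalues $\pm1$.

For the binary icosahedral group, $g$ has order $10$. The irreducible representations are $R_0,\dots,R_5$, the Galois conjugates $R_1'$ and $R_2'$, and $R_1\otimes R_1'$. On the last one the eigenvalues are $\zeta^{\pm2},\zeta^{\pm4}$. The only repetition is $\zeta^5=\zeta^{-5}=-1$, on $R_5$.
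\end{proof}

By Euler's identity, $xf_x+yf_y=0$ in $C$. We can therefore define
\begin{equation}\label{eq:u}
u=\frac{f_y}{x}=-\frac{f_x}{y}\in\widehat C_{\deg f-2}.
\end{equation}
As $f$ has simple zeros, $u$ is invertible in the ring $\widehat C$. Along the cone over $Z$ we have $df=u\,(x\,dy-y\,dx)$. The form $x\,dy-y\,dx$ is invariant, so $u$ transforms by the same character as $f$. Hence
\[
\psi:fR\to\widehat C(-2),\qquad fg\mapsto ug,
\]
is a morphism of modules. A semi-invariant section on the orbit $Z$ with a given character is determined by its value at $z$, so $\psi$ spans $\Hom(fR,\widehat C(-2))$. Thus Proposition \ref{pr:lift} applies to the non-split sequence
\begin{equation}\label{eq:f}
0\to fR\to R\to C\to0.
\end{equation}
Applying it to the submodule $R\subset R$, we see in particular that $uC\not\subset C$.

\subsection{Walls}
Let $K\subset R$ be a submodule of finite colength, that is, a homogeneous $\Gamma$-stable ideal of finite codimension. For $a\ge0$, let $L_a(K)\subset C$ be the image of the ideal $(K:f^a)$. Then $L_a(K)=C$ for large $a$, and
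\begin{equation}\label{eq:character}
[R/K]=\sum_{a\ge0}[\bC f^a\otimes C/L_a(K)].
\end{equation}

\begin{definition}
A \emph{wall} is a sequence $(L_a)_{a\ge0}$ of submodules of finite colength in $C$, equal to $C$ for large $a$, such that
\[
uL_{a+1}\not\subset L_a\qquad\text{for all }a\ge0.
\]
Its \emph{character} is $\sum_a[\bC f^a\otimes C/L_a]$.
\end{definition}

Let $\nu_\bullet=(\nu_0,\nu_1,\dots)$ be a sequence of graded characters, almost all zero. Let $X(\nu_\bullet)$ be the variety of ideals $K$ with $[C/L_a(K)]=\nu_a$ for all $a$. Let $Y(\nu_\bullet)\subset\prod_a\Gr_{\nu_a}(C)$ be the variety of walls with $[C/L_a]=\nu_a$.

\begin{proposition}\label{pr:walls}
Every $\Gr_\nu(R)$ has a paving whose pieces are varieties $X(\nu_\bullet)$. The assignment $K\mapsto(L_a(K))_a$ is a morphism $X(\nu_\bullet)\to Y(\nu_\bullet)$. It is a composition of affine bundles, of total rank
\begin{equation}\label{eq:dim}
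\sum_{0\le a<b}\chi\bigl(L_a,\ \bC f^{b-a}\otimes C/L_b\bigr).
\end{equation}
\end{proposition}
\begin{proof}
We have $K\cap fR=f(K:f)$ and $L_a((K:f))=L_{a+1}(K)$. If $K\ne R$, then $(K:f)$ has smaller colength than $K$. The first statement follows by induction on the colength from the paving attached to \eqref{eq:f}.

For the others, we use induction on the least $n$ with $\nu_a=0$ for all $a\ge n$. If $n=0$, both varieties are points. In general, put $\nu_\bullet^+=(\nu_1,\nu_2,\dots)$. For an ideal $J$ we have $\psi(fJ)=uL_0(J)$. By Proposition \ref{pr:lift}, the map $K\mapsto(L_0(K),(K:f))$ makes $X(\nu_\bullet)$ an affine bundle over
\[
\{(L,J)\in\Gr_{\nu_0}(C)\times X(\nu^+_\bullet)\mid uL_0(J)\not\subset L\}.
\]
This set is the preimage of $Y(\nu_\bullet)\subset\Gr_{\nu_0}(C)\times Y(\nu^+_\bullet)$, so the induction hypothesis applies. The rank of the new bundle is $\chi(L,fR/fJ)$. By \eqref{eq:character} for $J$, it is the sum of the terms of \eqref{eq:dim} with $a=0$.
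\end{proof}

\begin{proposition}\label{pr:ideals}
If $\Gamma$ is not binary icosahedral, then $\Gr_\nu(R)$ has an affine paving. Its cells are the sets $\{K\mid L_a(K)=L_a\text{ for all }a\}$, one for each wall $(L_a)$ of character $\nu$, and their dimensions are given by \eqref{eq:dim}.
\end{proposition}
\begin{proof}
By Lemma \ref{lm:thin}, each $Y(\nu_\bullet)$ has at most one point. Apply Proposition \ref{pr:walls}.
\end{proof}

\subsection{The icosahedral group}

\begin{proposition}\label{pr:ico}
If $\Gamma$ is binary icosahedral, then $\Gr_\nu(R)$ has a toral paving.
\end{proposition}
\begin{proof}
It suffices to find a toral paving of $Y(\nu_\bullet)$. Here $Z$ has $12$ points, and $u$ is an invariant of degree $10$. Call the two-dimensional multiplicity spaces of $\widehat C$ the \emph{planes}. They occur in every tenth degree, and $u$ identifies each with the next.

We claim that a submodule $L\subset\widehat C$ meets at most one plane in a line. Let $0\ne U\subsetneq\widehat C_d$ be $\Gamma$-stable, and let $\ell$ be a linear form without zeros on $Z$. If $\dim R_1U=\dim U$, then $R_1U=\ell U$. In that case $U$ is stable under the functions $\ell'/\ell$ with $\ell'\in R_1$, which separate the points of $Z$. So $U$ is spanned by sections supported at single points, contradicting the transitivity of $\Gamma$. Hence $\dim R_1U>\dim U$. If $L$ meets the plane of degree $d$, then $\dim L_d\ge6$, where $L_d$ denotes the component of degree $d$. It follows that $L$ contains $\widehat C_{\ge d+6}$, and with it all later planes. This proves the claim.

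A submodule of $C$ is thus determined by its character and at most one line in a plane. The only conditions on this line are that it contain a given subspace and lie in a given subspace. Hence $\Gr_{\nu_a}(C)$ is empty, a point, or the projective line of a plane.

For fixed characters, the inclusion $uL_{a+1}\subset L_a$ amounts to inequalities between multiplicities, together with the equality of two lines if both modules meet the same plane in a line. Consequently, $Y(\nu_\bullet)$ is empty or a product of varieties
\begin{equation}\label{eq:run}
\{(z_1,\dots,z_m)\in(\bP^1)^m\mid z_a\ne z_{a+1}\text{ for }1\le a<m\},
\end{equation}
each of which may be subject to one or both of the further conditions $z_1\ne z_0$ and $z_m\ne z_{m+1}$, for given points $z_0,z_{m+1}$.

Choose a coordinate on $\bP^1$, with $z_{m+1}=\infty$ if this point is present. As in Deodhar's decomposition \cite{Deodhar}, pave the variety according to the set of indices $a$ with $z_a=\infty$. On a non-empty piece, a finite $z_a$ preceded by a finite $z_{a-1}$ contributes a factor $\bG_m$, with coordinate $z_a-z_{a-1}$. Every other finite $z_a$ contributes a factor $\bA^1$.
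\end{proof}

\section{Dynkin quivers}\label{sec:dynkin}

In this section $\Gamma$ is not cyclic, so the McKay graph is a tree. We write $\Gr^0(M)$ for the union of those $\Gr_\nu(M)$ for which $\nu$ does not involve $\rho_0$. Its points are the submodules of finite colength which contain $R\,M^\Gamma$. An affine paving of $\Gr^0(M)$ means one of each of these $\Gr_\nu(M)$.

We number the vertices as follows. In type $D_n$, the vertices $2,\dots,n-2$ form a line, with $0,1$ attached to $2$ and $n-1,n$ attached to $n-2$. In types $E_6$ and $E_7$, the vertices $1,3,4,5,\dots$ form a line, and $2$ is attached to $4$. The vertex $0$ is attached to $2$ in type $E_6$, and to $1$ in type $E_7$.

\subsection{Small projectives}

\begin{lemma}\label{lm:small}
Let $j\ne0$ and $\overline P_j=P_j/R\,P_j^\Gamma$.
\begin{enumerate}
\item If $\dim\rho_j=1$, then $\overline P_j$ is thin.
\item If $j$ is adjacent to $0$, then one multiplicity space of $\overline P_j$ has dimension two, and all others have dimension at most one.
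\end{enumerate}
\end{lemma}
\begin{proof}
The skew group algebra of $\Gamma$ and $R$ is graded Morita equivalent to the preprojective algebra of the McKay graph \cite[\S3]{CBH}. Factoring out the vertex $0$ gives the preprojective algebra $\Pi$ of a Dynkin quiver $Q$. So the multiplicity spaces of $\overline P_j$ have the dimensions of the spaces $e_j\Pi_de_i$.

As a $\bC Q$-module, $\Pi$ is the sum of all indecomposable modules, each taken once. The summands are the non-zero parts of the $\Pi e_i$ spanned by paths with a given number of reversed arrows \cite{Ringel}. On a tree, this number and the end points of a path determine its length, and conversely the length and the end points determine the number. Hence the non-zero dimensions of the $e_j\Pi_de_i$ are the non-zero coefficients $\gamma_j$ of the positive roots $\gamma$, each root being counted once.

Let $\vartheta$ be the highest root. Then $\gamma_j\le\vartheta_j=\dim\rho_j$, which gives (1). In case (2), $\vartheta$ is the $j$-th fundamental weight. Thus $\gamma_j=(\gamma,\vartheta)$, which is $2$ for $\gamma=\vartheta$ and at most $1$ otherwise.
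\end{proof}

In case (2), a point of $\Gr^0(P_j)$ is determined by its character and at most one line in a fixed plane. As in the proof of Proposition \ref{pr:ico}, each $\Gr_\nu(P_j)\subset\Gr^0(P_j)$ is empty, a point or $\bP^1$. The condition of containing, or of lying in, a given submodule defines in it the empty set, a point or everything.

\subsection{Sequences attached to paths}
Let $i_0,\dots,i_k$ be a path without repeated vertices in the McKay graph. Let $D$ be the set of vertices outside the path which are adjacent to it. For $j\in D$, let $i_{d(j)}$ be the neighbour of $j$ on the path.

\begin{lemma}\label{lm:path}
The space $\Hom(P_{i_k}(-k),P_{i_0})$ is one-dimensional. There is an exact sequence
\begin{equation}\label{eq:path}
0\to P_{i_k}(-k-2)\to\bigoplus_{j\in D}P_j(-d(j)-1)\xrightarrow{\pi}C\to0
\end{equation}
satisfying the assumptions of Proposition \ref{pr:lift}, in which $\pi$ is non-zero on every summand. Here $C\subset\widehat C=P_{i_0}$, and $P_{i_0}/C$ is a sum of the representations $\rho_{i_0},\dots,\rho_{i_k}$.
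\end{lemma}
\begin{proof}
Put $N_d=\rho_{i_d}$ for $0\le d\le k$ and $N_d=0$ otherwise, and choose non-zero equivariant maps $R_1\otimes N_d\to N_{d+1}$ for $0\le d<k$. The induced maps $\Lambda^2R_1\otimes N_d\to N_{d+2}$ vanish by Schur's lemma, so $N$ is a module. It is generated by $N_0$, and its socle is $N_k$.

In degree $n$, the Koszul complex computing $\Tor^R(\bC,N)$ is
\[
N_{n-2}\to R_1\otimes N_{n-1}\to N_n.
\]
Therefore $\Tor_0$ is $\rho_{i_0}$ in degree $0$, and $\Tor_2$ is $\rho_{i_k}$ in degree $k+2$. The space $\Tor_1$ in degree $d+1$ is the sum of the $\rho_j$ with $j\in D$ and $d(j)=d$. So the minimal projective resolution of $N$ yields \eqref{eq:path}, with $C=\ker(P_{i_0}\to N)$. By minimality, the sequence does not split and $\pi$ is non-zero on every summand. The module $C$ is torsion free of finite colength in $P_{i_0}$, hence $\widehat C=P_{i_0}$.

Finally, $\Hom(P_{i_k}(-k),P_{i_0})=\Hom_\Gamma(\rho_{i_k},R_k\otimes\rho_{i_0})$. This space is non-zero, since $N_k$ is a quotient of $R_k\otimes\rho_{i_0}$. Its dimension is at most the multiplicity of $\rho_{i_k}$ in $R_1^{\otimes k}\otimes\rho_{i_0}$. That is the number of walks of length $k$ from $i_0$ to $i_k$, which is one.
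\end{proof}

We will use paths which avoid $0$ and have $D=\{j\}$ or $D=\{j,0\}$, with $j\neq0$. Let $B$ be the middle term of \eqref{eq:path}. A point of $\Gr^0(B)$ contains the shift of $P_0$, if this summand is present. Up to a shift, we thus have
\[
\Gr^0(B)=\Gr^0(P_j),\qquad\Gr^0(C)\subset\Gr^0(P_{i_0}).
\]
A submodule $K\subset B$ lies in $\Gr^0(B)$ if and only if both components of $\Phi(K)$ lie in the respective varieties $\Gr^0$.

\begin{proposition}\label{pr:dynkin}
In types $D_n$, $E_6$ and $E_7$, the variety $\Gr^0(P_j)$ has an affine paving for every vertex $j\ne0$.
\end{proposition}
\begin{proof}
If $\dim\rho_j=1$, or if $j$ is adjacent to $0$, this follows from Lemma \ref{lm:small}. Next let $(j_1,j_2,\dots)$ be one of the sequences
\[
(1,2,\dots,n-2)\ \text{ in }D_n,\qquad(1,3,4)\text{ or }(6,5)\ \text{ in }E_6,\qquad(7,6,5,4)\ \text{ in }E_7.
\]
In each case $\dim\rho_{j_1}=1$. Let $\psi_m:P_{j_m}(1-m)\to P_{j_1}$ be a non-zero morphism, which is unique up to a scalar by Lemma \ref{lm:path}. Suppressing shifts, put
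\[
\sigma_m(K)=\psi_m(K)+R\,P_{j_1}^\Gamma\qquad\text{for }K\in\Gr^0(P_{j_m}).
\]
We show by induction on $m$ that $\Gr^0(P_{j_m})$ has an affine paving such that $\sigma_m$ is constant on each cell. For $m=1$ this holds because $\Gr^0(P_{j_1})$ is discrete.

For $m>1$, the path $j_1,\dots,j_{m-1}$ has $D=\{j_m\}$ or $D=\{j_m,0\}$. Apply Proposition \ref{pr:lift} to the sequence \eqref{eq:path}, for which $\psi$ is a shift of $\psi_{m-1}$. It gives a paving of $\Gr^0(P_{j_m})$ by affine bundles over varieties of pairs $(K',K'')$ with $\psi_{m-1}(K')\not\subset K''$. Here $K'\in\Gr^0(P_{j_{m-1}})$, and $K''\in\Gr^0(P_{j_1})$ is determined by its character. Since $K''$ contains $R\,P_{j_1}^\Gamma$, the condition is equivalent to $\sigma_{m-1}(K')\not\subset K''$. By induction, it selects a union of cells. Their preimages form an affine paving of $\Gr^0(P_{j_m})$.

The restriction of $\pi$ to the summand $P_{j_m}(1-m)$ is a non-zero multiple of $\psi_m$. The other summand, if present, is mapped into $R\,P_{j_1}^\Gamma$. Hence $\sigma_m(K)=K''$, which is constant on the new cells. This completes the induction.

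Only the vertices $2$ and $3$ of $E_7$ remain. For the vertex $2$, take the path $7,6,5,4,3,1$, which has $D=\{2,0\}$. Then $K''\in\Gr^0(P_7)$ is determined by its character, while $K'\in\Gr^0(P_1)$ varies in a point or in $\bP^1$. The locus $\psi(K')\subset K''(-2)$ is empty, a point or everything. So the base $Y$ of Proposition \ref{pr:lift} has an affine paving.

For the vertex $3$, take the path consisting of the single vertex $1$, which has $D=\{3,0\}$. Now $\psi$ is the identity, and $Y$ is a variety of pairs $K',K''\in\Gr^0(P_1)$ with $K'\not\subset K''$. If at most one of the two varies in $\bP^1$, we conclude as before. If both do, then $Y$ is $\bP^1\times\bP^1$ or the complement of the diagonal. The latter is an affine bundle over $\bP^1$.
\end{proof}

\section{Pavings of quiver varieties}\label{sec:main}

We call a finite group $G\subset\GL_2(\bC)$ \emph{icosahedral} if its image in $\PGL_2(\bC)$ is isomorphic to $A_5$.

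\begin{theorem}\label{thm:main}
Let $\Gamma\subset\SL_2(\bC)$ and $G\subset\GL_2(\bC)$ be finite groups, and let $V,W$ be representations of $\Gamma$.
\begin{enumerate}
\item Assume that $\Gamma$ is not icosahedral, and that either
\begin{enumerate}
\item $V^\Gamma=W^\Gamma=0$, or
\item $W$ is a sum of one-dimensional representations.
\end{enumerate}
Then $\fM(V,W)^H$ and $\fL(V,W)^H$ have affine pavings, for every closed subgroup $H\subset\bT$. In particular, this holds for $\fM(V,W)$ and $\fL(V,W)$.
\item If $G$ is not icosahedral, then $\Hilb^n(\bC^2)^G$ and the punctual Hilbert scheme $\Hilb^n_0(\bC^2)^G$ have affine pavings. In both cases the cells are indexed by the walls for the group $\bC^*G\cap\SL_2(\bC)$ whose character has dimension $n$.
\item For icosahedral groups, the varieties in \textup{(1b)} and \textup{(2)} have toral pavings.
\end{enumerate}
\end{theorem}

\begin{remark}
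The fixed loci in (1) include the graded and cyclic quiver varieties of \cite{Nak01}. The statement for $\fM(V,W)$ also extends to other stability parameters. Let $\theta$ be a parameter which is not orthogonal to any root. For a vertex $i$ without loops, the quiver varieties for $\theta$ and $s_i\theta$ are isomorphic, with the same framing and with dimension vectors related by the shifted action of $s_i$ \cite{Maffei,Nak03b}. Transposition identifies the varieties for $\theta$ and $-\theta$. In Dynkin and in extended Dynkin type, one of $\pm\theta$ is conjugate to a parameter in the standard chamber. So the quiver variety for $\theta$ has an affine paving under the same assumptions on the quiver and the framing.
\end{remark}

\begin{remark}[The trivial group]
We can take $f=y$, so that $C=\bC[x]$ and $u=x^{-1}$. For $L_a=(x^{m_a})$, the condition $uL_{a+1}\not\subset L_a$ says that $m_{a+1}\le m_a$. Walls are therefore partitions, and Proposition \ref{pr:ideals} gives the usual decomposition of the variety of homogeneous ideals according to the initial ideal. For binary dihedral groups, Theorem \ref{thm:main}(2) gives a short proof of the existence of the cells first constructed in \cite{GNS}. We have not compared our walls with the Young walls of \cite{GNS,Laurie}.
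\end{remark}

\begin{remark}[The binary tetrahedral group]
Here $f$ is a quartic and $u$ has degree $2$. The space $R_6$ is the sum of an invariant line $\bC h$ and two copies of the three-dimensional representation $R_2$. Every copy $U\subset R_6$ of this representation defines an ideal
\[
K_U=\bC h+U+\fm^7
\]
of codimension $24$. These ideals form a projective line. For $U\ne fR_2$ the wall of $K_U$ is $(C_{\ge6},C_{\ge3},C,\dots)$. For $U=fR_2$ it is $(\bC h+C_{\ge7},C_{\ge2},C,\dots)$. Formula \eqref{eq:dim} gives the values $1$ and $0$, so we recover the two cells of $\bP^1$.
\end{remark}

\begin{remark}
In the proof of Proposition \ref{pr:ico}, a variety \eqref{eq:run} with at most one further condition is an iterated affine bundle over $\bP^1$ or over a point. The tori are needed only when both conditions are present. We do not know whether the corresponding pieces can be merged with others to form affine spaces.
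\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $\fM(V,W)^H$ is smooth, projective over $\fM_0(V,W)$, and has the same $\bT$-fixed points as $\fM(V,W)$. By Lemmas \ref{lm:BB} and \ref{lm:fixed}, it suffices for (1) to pave the varieties $\Gr_\nu(P_i)$, where $\rho_i$ is a summand of $W$ and $\nu$ involves only representations occurring in $V$.

If $\dim\rho_i=1$, then tensoring with $\rho_i^*$ identifies $\Gr_\nu(P_i)$ with a Grassmannian of submodules of $R$. This has an affine paving by Proposition \ref{pr:ideals}. That settles (1b), and also (1a) for cyclic groups. In the remaining cases of (1a), we have $i\ne0$ and $\Gr_\nu(P_i)\subset\Gr^0(P_i)$, and Proposition \ref{pr:dynkin} applies.

For (2), put $\Gamma=\bC^*G\cap\SL_2(\bC)$. This finite group has the same image in $\PGL_2(\bC)$ as $G$, and $\bC^*\Gamma=\bC^*G$. The variety $\Hilb^n(\bC^2)^G$ is smooth, and projective over the symmetric power $S^n\bC^2$, which is contracted by the scaling action of $\bC^*$. The fixed points of this action are the homogeneous $G$-stable ideals, or equivalently the homogeneous $\Gamma$-stable ideals. Thus the fixed locus is the disjoint union of the $\Gr_\nu(R)$ with $\nu$ of dimension $n$. Lemma \ref{lm:BB} and Proposition \ref{pr:ideals} give both pavings, with one cell over each cell of the fixed locus.

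Part (3) follows by the same arguments, with Proposition \ref{pr:ico} in place of Proposition \ref{pr:ideals}.
\end{proof}

\end{document}
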